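\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\E}{\mathbb E}
\newcommand{\pee}{\mathbb P}
\newcommand{\caC}{{\mathcal C}}
\newcommand{\caP}{{\mathcal P}}
\newcommand{\caR}{{\mathcal R}}
\newcommand{\caT}{{\mathcal T}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{The abelian sandpile model on a random binary tree\\ without transfer matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Redig, Ruszel and Saada on exponential decay of correlations and of avalanche sizes for the abelian sandpile model on subtrees of the Bethe lattice. The proofs use only counting and induction on the tree, and they improve the rates. Height covariances are $O(4^{-n})$ at distance $n$, uniformly in the tree. On the random binary and binomial trees, avalanche sizes have an exponential tail for every branching parameter $p<1$. There are two ingredients: (1) a scalar recursion for covariances along a path; (2) an injection which bounds the probability of an avalanche by the inverse of the number of recurrent configurations on it.
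\end{abstract}

\section{Introduction}

The abelian sandpile model is a standard example of self-organized criticality: its stationary state can produce avalanches with power law statistics although no parameter has been tuned. We refer to \cite{dhar90} for its basic structure and to \cite{jarai} for a survey.

On the Bethe lattice the model was solved by Dhar and Majumdar \cite{dm}. They divided allowed configurations into weakly and strongly allowed ones and counted them recursively. They found that height correlations at distance $n$ decay like $4^{-n}$, and that avalanches of size $n$ have probability of order $n^{-3/2}$. Maes, Redig and Saada \cite{mrs} used the transfer matrices of \cite{dm} to bound finite volume correlations by $C(4/9)^n$ and to construct the infinite volume limit.

Redig, Ruszel and Saada \cite{rrs} took up the model on general and random subtrees $\caT$ of the Bethe lattice, where vertices with fewer than three neighbors dissipate sand. Their main results are Theorems 6.1 and 6.3 of \cite{rrs}. The first says that, under the stationary measure $\mu_\caT$, the covariance of two heights at distance $n$ is at most $C\gamma^n$ in absolute value, with $\gamma\approx0.38854$, and so is summable uniformly in $\caT$. The second bounds the size of the avalanche started at a vertex $o$:
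\begin{equation}\label{old1}
\mu_\caT(|Av(o,\eta)|=n)\le C A_n(o,\caT)\,2^{-34n/25},
\end{equation}
where $A_n(o,\caT)$ counts the connected sets of size $n$ containing $o$, and
\begin{equation}\label{old2}
\E\,\mu_\caT(|Av(o,\eta)|=n)\le C\,2^{16n/25}\times
\begin{cases}
\bigl(\frac{p+\sqrt p}{2}\bigr)^n&\text{(random binary tree),}\\
p^n&\text{(random binomial tree).}
\end{cases}
\end{equation}
(See Remark \ref{reading} for two points in the printed statement.) This gives exponential decay for $p<0.54511\ldots$, resp.\ $p<0.64171\ldots$. The proofs pass through eigenvalues of products of transfer matrices, an expansion of their traces, and the asymptotics of an exact formula for $\E A_n(o,\caT)$. Later the same authors \cite{rrs2} used random walks among traps to show that, for all $p<1$, the avalanche has finite annealed mean size and its \emph{diameter} has an exponential tail.

In this paper we prove both theorems of \cite{rrs} from the definitions, with better rates and without matrices. We do not revisit the random matrix estimates of \cite[Section 5]{rrs}, or the annealed lower bound on covariances drawn from them.

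We work with the probability $g_v$ that the configuration on the subtree below a vertex $v$ is weakly allowed, which is at most $1/2$. Moving one step along a path multiplies a suitable covariance by exactly $g_v^2$, and this gives the rate $4^{-n}$ (Theorem \ref{covthm}). For avalanches, an injection shows that a set $\caC$ is the avalanche with probability at most $1/|\caR_\caC|$, where $\caR_\caC$ is the set of allowed configurations on $\caC$ alone. The surrounding tree has then disappeared from the problem, and two short inductions give \eqref{old1} and \eqref{old2} (Theorem \ref{avthm}). Finally, the bound $g_v\le1/2$ shows that the avalanche size is dominated by the size of a percolation cluster with parameter $1/2$. This extends exponential decay of the \emph{size} to all $p<1$ (Theorem \ref{allp}).

Several of our steps have earlier sources. Lemmas \ref{avlem} and \ref{dmlem} and the recursion \eqref{rec} are, up to notation, due to Dhar and Majumdar, and we include proofs. The generating function in Lemma \ref{animals} is that of \cite[Appendix]{rrs}, which we bound instead of expanding. Lemma \ref{perclem} is the analogue, for the dissipative model, of a comparison which J\'arai, Ruszel and Saada \cite[Lemmas 3 and 4]{jrs} obtain from spanning forests and Wilson's algorithm. The extremal problem behind Proposition \ref{count} is to minimize $\det(3I-A)$ over adjacency matrices $A$ of trees of given size with degrees at most three. It is covered by the results of Andriantiana and Wagner \cite{aw}, but we need only a numerical bound, which we prove directly.

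Section 2 sets up the model. Section 3 contains the recursion and the lower bound on the number of allowed configurations. The three theorems are stated and proved in Section 4.

\section{Abelian sandpile model on subtrees of the Bethe lattice}

\subsection{Trees, clusters and random trees}

Throughout, $\caT$ is a finite or infinite tree with all degrees at most three, and $o$ is a vertex of $\caT$. A \emph{cluster} is a finite connected set of vertices containing $o$. Its boundary $\partial\caC$ is the set of vertices of $\caT\setminus\caC$ adjacent to $\caC$. Each of these has exactly one neighbor in $\caC$. We write $A_n(o,\caT)$ for the number of clusters with $n$ vertices, and $\kappa(o,\caT)=\limsup_n\frac1n\log A_n(o,\caT)$ for the growth rate.

Let $0<p\le1$. The rooted \emph{random binary tree} and \emph{random binomial tree} are the Galton--Watson trees with root $o$ and offspring generating functions
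\[
f(t)=1-p+pt^2,\qquad\text{resp.}\qquad f(t)=(1-p+pt)^2 .
\]
The rootless versions consist of two independent copies with an edge between their roots, one of which is $o$. Our results hold for both versions. We write $\E$ for the average over the tree.

\subsection{Topplings and avalanches}

Let $\caT$ be finite. A height configuration $\eta$ is \emph{stable} if $\eta\in\{1,2,3\}^\caT$. A vertex of height at least $4$ may \emph{topple}: it loses three grains and each of its neighbors gains one. By the abelian property \cite{dhar90,jarai}, every sequence of such topplings terminates, and the number of times each vertex topples before stability is reached does not depend on the order.

Write $\delta_v$ for a single grain at $v$. For stable $\eta$, the \emph{avalanche} $Av(o,\eta)$ is the set of vertices that topple in the stabilization of $\eta+\delta_o$. On an infinite tree it is the union of the avalanches in all finite subtrees containing $o$.

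\begin{lemma}\label{avlem}
Let $K(\eta)$ be the connected component of $o$ in $\{v:\eta_v=3\}$, taken to be empty if $\eta_o<3$. Then $Av(o,\eta)=K(\eta)$.
\end{lemma}

\begin{proof}
We may take $\caT$ finite, and we use induction on the size of $K=K(\eta)$. The case $|K|\le1$ is clear. Otherwise, topple each vertex of $K$ once, in order of distance from $o$. This is permitted, because each has height $3$ and receives a grain before its turn. The result is $\eta'+\delta_o$, where $\eta'_v$ is the number of neighbors of $v$ in $K$ for $v\in K$, while $\eta'=\eta+1\le3$ on $\partial K$ and $\eta'=\eta$ elsewhere. Thus $\eta'$ is stable. A vertex of $K$ with $\eta'_v=3$ has all its neighbors in $K$, so $K(\eta')\subset K$. The inclusion is strict, as the leaves of $K$ have $\eta'_v=1$. By induction all further topplings occur in $K$.
\end{proof}

\subsection{Allowed configurations and stationary measure}

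A non-empty set $S$ of vertices is \emph{forbidden} for $\eta$ if every $v\in S$ has at least $\eta_v$ neighbors in $S$. We use this definition also when some heights are $0$. A stable configuration on a finite tree $\caT$ is \emph{allowed} if it has no forbidden set. The allowed configurations are the recurrent states of the sandpile dynamics \cite{jarai}. We denote their set by $\caR_\caT$, and the stationary measure $\mu_\caT$ is the uniform measure on it. We write $\mu(F)$ for the expectation of $F$ under a measure $\mu$.

For infinite $\caT$, the measure $\mu_\caT$ is the weak limit along finite subtrees increasing to $\caT$; Remark \ref{limit} shows that it exists. By Lemma \ref{avlem}, the events $\{Av(o,\eta)=\caC\}$ and $\{|Av(o,\eta)|>n\}$ depend on finitely many heights. So our bounds on their probabilities, and on covariances, need only be proved for finite trees.

\section{Counting allowed configurations}

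\subsection{Weakly allowed configurations and recursion}

Let $\caT$ be finite and rooted at $o$. For a vertex $v$, let $\ch(v)$ be its set of children, and let $\caT_v$ be the subtree formed by $v$ and its descendants. Only the root can have three children. Put
\[
N_v=|\caR_{\caT_v}|,\qquad \mu_v=\mu_{\caT_v},\qquad
\nu_v=\bigotimes_{w\in\ch(v)}\mu_w,\qquad
g_v=\frac1{N_v}\prod_{w\in\ch(v)}N_w .
\]
For every cluster $\caC$, the product of the $g_v$ telescopes:
\begin{equation}\label{tele}
\prod_{v\in\caC}g_v=\frac1{N_o}\prod_{w\in\partial\caC}N_w .
\end{equation}

An allowed configuration $\eta$ on $\caT_v$ is \emph{weakly allowed} if $\eta-\delta_v$ has a forbidden set in $\caT_v$. Let $\sigma_v$ be the indicator of this property, a function of the heights in $\caT_v$, and let $s_v=\sum_{w\in\ch(v)}\sigma_w$.

\begin{lemma}\label{dmlem}
A stable configuration $\eta$ on $\caT_v$ is allowed if and only if it is allowed on $\caT_w$ for each $w\in\ch(v)$ and $\eta_v>s_v$. In that case, $\sigma_v=1$ if and only if $\eta_v=s_v+1$.
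\end{lemma}

\begin{proof}
Restrictions of allowed configurations are allowed, so assume that $\eta$ is allowed on each $\caT_w$. We show, for $0\le\eta_v\le3$, that $\eta$ has a forbidden set if and only if $\eta_v\le s_v$. Applied to $\eta$ and to $\eta-\delta_v$, this gives both statements.

A forbidden set $S$ must contain $v$. If it contains a child $w$, then $S\cap\caT_w$ is forbidden for $\eta-\delta_w$, so $\sigma_w=1$. Hence $\eta_v\le s_v$. Conversely, for each child with $\sigma_w=1$, choose a subset of $\caT_w$ which is forbidden for $\eta-\delta_w$. It contains $w$, since it is not forbidden for $\eta$. If $\eta_v\le s_v$, the union of these sets with $\{v\}$ is forbidden for $\eta$.
\end{proof}

Let $F$ be a function of the heights in $\caT_v\setminus\{v\}$, and $\varphi$ a function on $\{1,2,3\}$. Summing over the allowed configurations as described in Lemma \ref{dmlem} gives
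\begin{equation}\label{master}
\mu_v\bigl(\varphi(\eta_v)F\bigr)=g_v\,\nu_v\Bigl(F\sum_{h=s_v+1}^3\varphi(h)\Bigr),
\qquad
\mu_v(F)=g_v\,\nu_v\bigl((3-s_v)F\bigr).
\end{equation}
Suppose that $v$ has at most two children. Then $s_v\le2$, so the heights $s_v+1$ and $3$ are always available at $v$. Therefore
\begin{equation}\label{weak}
\mu_v(\sigma_vF)=g_v\,\nu_v(F),\qquad \mu_v(\sigma_v)=\mu_v(\eta_v=3)=g_v .
\end{equation}
Taking $F=1$ in \eqref{master}, and using \eqref{weak} for the children, we get for every $v$
\begin{equation}\label{rec}
\frac1{g_v}=3-\sum_{w\in\ch(v)}g_w .
\end{equation}
By induction from the leaves,
\begin{equation}\label{half}
\tfrac13\le g_v\le\tfrac12\quad\text{if }|\ch(v)|\le2,\qquad\text{and}\qquad g_o\le\tfrac23 .
\end{equation}
When $|\ch(v)|\le2$, the characteristic ratio of $\caT_v$ used in \cite{dm,rrs} is $g_v/(1-g_v)$.

\begin{remark}\label{limit}
Fix a cluster $\caC$, and suppose that $\eta$ is allowed on $\caT_w$ for all $w\in\partial\caC$. By Lemma \ref{dmlem}, whether $\eta$ is allowed on $\caT$ depends only on its heights in $\caC$ and on $(\sigma_w)_{w\in\partial\caC}$. By \eqref{tele} and \eqref{weak}, the probability of given heights on $\caC$ is thus a polynomial in $(g_v)_{v\in\caC\cup\partial\caC}$, whose coefficients do not depend on the rest of the tree. By \eqref{rec} and \eqref{half}, each $g_v$ is non-decreasing and bounded as the tree grows. Hence the infinite volume limit exists on every tree.
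\end{remark}

\subsection{A uniform lower bound}

Put
\[
\lambda=\sqrt{33/5}.
\]
Since $\lambda^2/4=1.65>\sqrt e>2^{18/25}$, we have
\begin{equation}\label{lambda}
\lambda>2^{34/25}.
\end{equation}

\begin{proposition}\label{count}
If $\caT$ has $n$ vertices, then $|\caR_\caT|\ge\lambda^n$.
\end{proposition}

\begin{proof}
Choose a root $o$ of degree at most one, so that all $g_v$ lie in $[1/3,1/2]$. For $a,b$ in this interval we have $5-2a\ge\frac{13}5(2-a)$ and $0\le1-2a\le\frac15(2-a)$. The latter gives
\[
5-2a-2b=\tfrac43(2-a)(2-b)-\tfrac13(1-2a)(1-2b)\ge\tfrac{33}{25}(2-a)(2-b).
\]
Define $W_v=\frac15(2-g_v)N_v$. By \eqref{rec},
\[
W_v=\frac15\Bigl(5-2\sum_{w\in\ch(v)}g_w\Bigr)\prod_{w\in\ch(v)}N_w .
\]
Hence $W_v=1$ if $v$ has no child, $W_v\ge\frac{13}5W_w\ge\lambda W_w$ if it has one child $w$, and $W_v\ge\lambda^2W_wW_{w'}$ if it has two children $w,w'$. Each edge thus contributes a factor of at least $\lambda$, so $W_o\ge\lambda^{n-1}$. Since $g_o\ge1/3$, we conclude that $N_o\ge3W_o\ge\lambda^n$.
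\end{proof}

\section{Covariance and avalanche sizes}

\subsection{Covariance}

\begin{theorem}\label{covthm}
Let $\caT$ be a finite or infinite subtree of the Bethe lattice. For $u,v\in\caT$ at distance $n$,
\[
|\Cov_{\mu_\caT}(\eta_u,\eta_v)|\le\tfrac83\,4^{-n}.
\]
Moreover, $\sum_{v\in\caT}|\Cov_{\mu_\caT}(\eta_u,\eta_v)|\le5$ for all $\caT$ and $u$.
\end{theorem}

\begin{proof}
A height has variance at most $1$, so let $n\ge1$. Take $\caT$ finite and root it at $u$. Let $u=v_0,v_1,\dots,v_n=v$ be the path from $u$ to $v$, and put
\[
c_i=\Cov_{\mu_{v_i}}(\sigma_{v_i},\eta_v),\qquad1\le i\le n .
\]
By the Cauchy--Schwarz inequality, $|c_n|\le1/2$.

For $0\le i<n$ write $x=v_i$, $w=v_{i+1}$, $s'=s_x-\sigma_w$ and $F=\eta_v-\mu_w(\eta_v)$. Under $\nu_x$ the pair $(\sigma_w,F)$ is independent of $s'$, and
\[
\nu_x(F)=0,\qquad\nu_x(\sigma_wF)=c_{i+1}.
\]
If $i\ge1$, then \eqref{weak} gives $\mu_x(\sigma_xF)=0$ and $\mu_x(\sigma_x)=g_x$, while \eqref{master} gives $\mu_x(F)=-g_xc_{i+1}$. Therefore
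\[
c_i=\mu_x(\sigma_xF)-\mu_x(\sigma_x)\mu_x(F)=g_x^2\,c_{i+1},
\]
and \eqref{half} yields $|c_1|\le\frac12\,4^{-(n-1)}$.

If $i=0$, take $\varphi(h)=h-\mu_\caT(\eta_u)$, so that $|\varphi|\le2$ on $\{1,2,3\}$. As $s'\le2$,
\[
\sum_{h=s_u+1}^3\varphi(h)=\sum_{h=s'+1}^3\varphi(h)-\sigma_w\,\varphi(s'+1).
\]
Inserting this in \eqref{master} gives
\[
\Cov_{\mu_\caT}(\eta_u,\eta_v)=\mu_u\bigl(\varphi(\eta_u)F\bigr)=-g_u\,\nu_u\bigl(\varphi(s'+1)\bigr)\,c_1 ,
\]
which is at most $\frac23\cdot2\cdot\frac12\,4^{-(n-1)}=\frac83\,4^{-n}$ in absolute value.

Finally, at most $3\cdot2^{n-1}$ vertices lie at distance $n\ge1$ from $u$. The sum in the theorem is therefore at most $1+4\sum_{n\ge1}2^{-n}=5$.
\end{proof}

\subsection{Avalanche sizes}

We first bound the probability of a given avalanche, and then the expected number of clusters.

\begin{lemma}\label{inject}
For every cluster $\caC$ we have $\mu_\caT(Av(o,\eta)=\caC)\le1/|\caR_\caC|$.
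\end{lemma}

\begin{proof}
Take $\caT$ finite, and let $\eta\in\caR_\caT$ have avalanche $\caC$. By Lemma \ref{avlem}, $\eta=3$ on $\caC$ and $\eta\le2$ on $\partial\caC$. For $\xi\in\caR_\caC$ define a stable configuration $\zeta$ by
\[
\zeta=\xi\ \text{ on }\caC,\qquad\zeta=\eta+1\ \text{ on }\partial\caC,\qquad\zeta=\eta\ \text{ elsewhere}.
\]
Suppose that $S$ is forbidden for $\zeta$. As $\xi$ is allowed, $S\setminus\caC$ is non-empty. When $\caC$ is removed from $S$, a vertex of $\partial\caC$ loses at most one neighbor, and the other remaining vertices lose none. So $S\setminus\caC$ is forbidden for $\eta$, a contradiction. Hence $\zeta\in\caR_\caT$. Since $\zeta$ determines both $\eta$ and $\xi$,
\[
|\{\eta\in\caR_\caT:Av(o,\eta)=\caC\}|\cdot|\caR_\caC|\le|\caR_\caT| .\qedhere
\]
\end{proof}

\begin{lemma}\label{animals}
For the random binary and binomial trees, and every $t>0$,
\[
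\E A_n(o,\caT)\le t(1+t)\Bigl(\frac{f(1+t)}t\Bigr)^n .
\]
\end{lemma}

\begin{proof}
Put $z=t/f(1+t)$ and $Z=\sum_{n\ge1}A_n(o,\caT)z^n$. Let $m_k$ be the mean of $Z$ for the rooted tree cut after generation $k$. A cluster consists of the root together with, for each child $w$, either nothing or a connected subset of $\caT_w$ containing $w$. Hence $m_0=z\le t$ and $m_{k+1}=zf(1+m_k)$. By induction $m_k\le t$ for all $k$, and monotone convergence gives $\E Z\le t$. For the rootless tree, $Z=Z'(1+Z'')$ with $Z',Z''$ independent copies of the rooted quantity, so $\E Z\le t(1+t)$. In both cases the lemma follows from $A_n(o,\caT)\le z^{-n}Z$.
\end{proof}

\begin{theorem}\label{avthm}
Let $\lambda=\sqrt{33/5}$. The following hold for all $n\ge1$, with $C$ depending only on $p$.
\begin{enumerate}
\item For every finite or infinite subtree $\caT$ of the Bethe lattice,
\[
\mu_\caT(|Av(o,\eta)|=n)\le A_n(o,\caT)\,\lambda^{-n}.
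\]
In particular, avalanche sizes decay exponentially if $\kappa(o,\caT)<\log\lambda$.
\item For the random binary tree,
\[
\E\,\mu_\caT(|Av(o,\eta)|=n)\le C\Bigl(\frac4\lambda\Bigr)^n\Bigl(\frac{p+\sqrt p}2\Bigr)^n .
\]
\item For the random binomial tree,
\[
\E\,\mu_\caT(|Av(o,\eta)|=n)\le C\Bigl(\frac4\lambda\Bigr)^np^n .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{inject} and Proposition \ref{count}, each cluster with $n$ vertices is the avalanche with probability at most $\lambda^{-n}$. This gives the first statement. For the others, average it and apply Lemma \ref{animals}. In the binary case $t=1/\sqrt p$ gives $f(1+t)/t=2(p+\sqrt p)$. In the binomial case $t=1/p$ gives $f(1+t)/t=4p$.
\end{proof}

\begin{remark}\label{reading}
By \eqref{lambda} we have $4/\lambda<2^{16/25}$, so Theorem \ref{avthm} implies \eqref{old1} and \eqref{old2}. Two points in the printed form of \cite[Theorem 6.3]{rrs} need comment.

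First, its third item has the factor $2^{-16n/25}$ where \eqref{old2} has $2^{16n/25}$. This is a misprint. The threshold $p<2^{-16/25}$ stated there corresponds to the plus sign, and the minus sign would contradict the power law of \cite{dm} at $p=1$.

Second, \cite[Definition 6.2]{rrs} measures clusters by their number of edges, which replaces our $A_n$ by $A_{n+1}$ in \eqref{old1}. This version also follows. Suppose that $\caT$ has more than $n$ vertices. Each cluster with $n$ vertices lies in one with $n+1$ vertices, and each of the latter contains at most $n$ of the former. So $A_n\le nA_{n+1}$, and the strict inequality \eqref{lambda} absorbs the factor $n$. If $\caT$ has fewer than $n$ vertices, there is nothing to prove. If it has exactly $n$, then $A_{n+1}=0$ and the bound can only hold with the vertex convention.
\end{remark}

\subsection{Exponential decay for all $p<1$}

This subsection goes beyond the results of \cite{rrs}. It does not use Proposition \ref{count} or the preceding subsection.

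Declare $o$ open, and every other vertex of $\caT$ open independently with probability $1/2$. Let $\caP$ be the open component of $o$, and $\pee_\caT$ its law.

\begin{lemma}\label{perclem}
For every $\caT$ and $n\ge1$ we have $\mu_\caT(|Av(o,\eta)|>n)\le\pee_\caT(|\caP|>n)$.
\end{lemma}

\begin{proof}
Take $\caT$ finite and rooted at $o$. An allowed configuration with avalanche $\caC$ equals $3$ on $\caC$, and for each $w\in\partial\caC$ it is allowed on $\caT_w$ with $\eta_w\ne3$. By \eqref{weak} and \eqref{tele},
\[
\mu_\caT(Av(o,\eta)=\caC)\le\frac1{N_o}\prod_{w\in\partial\caC}(1-g_w)N_w
=\prod_{v\in\caC}g_v\prod_{w\in\partial\caC}(1-g_w).
\]
The right side is the probability that the open component of $o$ is $\caC$ when each vertex $v$ is open independently with probability $g_v$. Sum over the clusters with $|\caC|>n$. By \eqref{half}, $g_v\le1/2$ for $v\ne o$, so this component can be coupled to lie inside $\caP$.
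\end{proof}

\begin{theorem}\label{allp}
Let $0<p<1$. Put
\[
\rho=\frac{p+\sqrt{p(4-3p)}}2,\qquad\text{resp.}\qquad\rho=p(2-p),
\]
for the random binary, resp.\ binomial, tree. Then $\rho<1$, and there is $C=C(p)$ such that for all $n\ge1$
\[
\E\,\mu_\caT(|Av(o,\eta)|>n)\le C\rho^n .
\]
Moreover, for each $r>\rho$ and almost every $\caT$, $\mu_\caT(|Av(o,\eta)|>n)=O(r^n)$.
\end{theorem}

\begin{proof}
Averaged over the rooted tree, $\caP$ is a Galton--Watson tree with offspring generating function $\psi(t)=f((1+t)/2)$. In the rootless case it is contained in the union of two independent such trees. Explore two such trees one vertex at a time, and let $X_1,X_2,\dots$ be the i.i.d.\ offspring numbers. If there are more than $n$ vertices in total, then $2+X_1+\dots+X_n>n$. By Lemma \ref{perclem} and Markov's inequality, for $t\ge1$,
\[
\E\,\mu_\caT(|Av(o,\eta)|>n)\le\pee(X_1+\dots+X_n\ge n-1)\le t\Bigl(\frac{\psi(t)}t\Bigr)^n .
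\]
The choice $t=\sqrt{(4-3p)/p}$, resp.\ $t=(2-p)/p$, gives $\psi(t)/t=\rho$. We have $\rho<1$ because $p(4-3p)=(2-p)^2-4(1-p)^2$, resp.\ $p(2-p)=1-(1-p)^2$. The last statement holds because $\sum_nr^{-n}\mu_\caT(|Av(o,\eta)|>n)$ has finite mean.
\end{proof}

\begin{remark}
At $p=1$ the rootless tree is the Bethe lattice, where avalanche sizes follow a power law \cite{dm}. The transition from exponential to power law decay, whose location is asked for in \cite{rrs}, therefore occurs at $p=1$. This agrees with the value found in \cite{rrs2} for finiteness of the mean size.
\end{remark}

\end{document}
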